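# Uniqueness and stability of a one-dimensional quantum droplet carrying a mobile bosonic impurity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a mobile impurity in a one-dimensional quantum droplet of a Bose-Bose mixture, keeping both the kinetic energy of the impurity and its back action on the droplet. For every number of atoms, impurity mass and attractive coupling, we prove that the coupled equations have exactly one nodeless localized mode, up to symmetries. This mode is the ground state, it is orbitally stable, and it depends analytically on the parameters. Self-localization of the impurity is therefore a smooth crossover, with no jump or hysteresis. The back action strictly increases the binding energy.

## 1. Introduction

Quantum fluctuations can bind a Bose-Bose mixture into a liquid droplet [1,2]. In one dimension the Lee-Huang-Yang (LHY) term is attractive and competes with a residual mean-field repulsion, so that large droplets have a flat top [3]. An impurity can serve as a probe of a droplet [4]. At strong coupling it also deforms its host and becomes self-trapped, as it does in an ordinary condensate [5].

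Abdullaev and Galimzyanov [6] wrote down coupled equations for a one-dimensional droplet and a bosonic impurity, and studied two limits. In the first, the back action is dropped and the impurity moves in a fixed effective potential. In the second, the impurity is replaced by a fixed δ-potential, and stability is examined by the Vakhitov-Kolokolov (VK) criterion [7] and by simulations.

Further modes pinned to a fixed defect were found in [8,9], and the cubic-quintic analogue was treated rigorously in [10]. Mobile impurities with back action were studied by variational and numerical methods in [11,12]. Those works find a bound state and a density hump for attractive coupling, but do not prove uniqueness or nonlinear stability. Uniqueness theorems for coupled cubic Schrödinger equations cover weak coupling [13], equal frequencies [14] and the integrable case [15]. They do not apply to the competing nonlinearities of a droplet.

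Here we prove existence, uniqueness and stability of the nodeless mode for the full system of [6], with no small or large parameter. The main step is to show that the VK slope condition holds at every such mode.

Section 2 gives the model and the result. Section 3 describes the shape of the modes. The slope condition is proved in section 4, and uniqueness and stability are deduced in section 5.

## 2. Model

In the units of [6], the droplet and impurity wave functions obey

$$i\psi_t+\tfrac12\psi_{xx}-\gamma|\psi|^2\psi+|\psi|\psi+f_1|\phi|^2\psi=0,\tag{1}$$

$$i\phi_t+\tfrac12\phi_{xx}+f_2|\psi|^2\phi=0,\tag{2}$$

with $\int|\psi|^2dx=N$ and $\int|\phi|^2dx=1$. A different impurity mass only rescales $f_2$ and multiplies $i\phi_t$ by a positive constant, which affects nothing below.

For $f_2\le0$ the impurity sees a nonnegative integrable potential and has no bound state. We therefore take $f_1,f_2>0$ and put $M=f_2/f_1$. The Cauchy problem is globally well posed in $H^1$, since the nonlinearities are locally Lipschitz there and subcritical. It conserves both norms and the energy

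$$E=\int\Big[\tfrac12|\psi_x|^2+\tfrac\gamma2|\psi|^4-\tfrac23|\psi|^3+\tfrac1{2M}|\phi_x|^2-f_1|\psi|^2|\phi|^2\Big]dx.\tag{3}$$

A *nodeless mode* is a solution $\psi=u(x)e^{i\mu t}$, $\phi=v(x)e^{i\lambda t}$ with positive $u,v\in H^1(\mathbb R)$. It satisfies

$$u''=2(\mu-u+\gamma u^2-f_1v^2)u,\qquad v''=2(\lambda-f_2u^2)v.\tag{4}$$

Both $\mu$ and the impurity binding energy $\lambda$ are unknown. At $f_1=0$ the first equation gives the free droplet [3],

$$u=\frac{3\mu}{1+\sqrt{1-9\gamma\mu/2}\,\cosh(\sqrt{2\mu}\,x)},\qquad \frac{dN}{d\mu}=\frac{9\sqrt{\mu/2}}{1-9\gamma\mu/2}>0,\tag{5}$$

and $N$ takes each positive value once.

**Theorem.** *Let $\gamma\in\mathbb R$ and $N,f_1,f_2>0$.*

*(a) There is exactly one nodeless mode with $\int u^2=N$ and $\int v^2=1$, up to translation. It minimizes $E$ at these norms.*

*(b) The mode is orbitally stable: a solution of (1), (2) that starts sufficiently close to it in $H^1\times H^1$ stays close for all times, up to a translation and two phases.*

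*(c) The centered mode, $\mu$ and $\lambda$ are real-analytic in $(\gamma,N,f_1,f_2)$, and $\partial\lambda/\partial f_1>0$. As $f_1\to0$ the mode tends to the droplet (5) with the impurity in its lowest level.*

## 3. Shape of the nodeless modes

### 3.1. Symmetry and monotonicity

Every nodeless mode has $\mu,\lambda>0$. Otherwise (4) would make $u$ or $v$ concave for large $x$, which is impossible for a positive decaying function.

Symmetry follows by moving planes (cf. [16]). For $x>a$ put $u_a(x)=u(2a-x)$ and $U=u_a-u$, and define $v_a$ and $V$ likewise. Then

$$-\tfrac12U''+c_1U=f_1u_a(v+v_a)V,\qquad-\tfrac12V''+c_2V=f_2v_a(u+u_a)U,$$

with bounded $c_1,c_2$. For large $|x|$ we have $c_2\ge\lambda/2$, and $c_1\ge\mu/2$ where $U<0$. The couplings are small there if both $U$ and $V$ are negative. Testing with the negative parts gives

$$\|U_-\|_{H^1}^2+\|V_-\|_{H^1}^2\le c\int_{x>a,\ |x|<L}(U_-^2+V_-^2)\,dx,$$

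with $c,L$ independent of $a$. Hence $U,V\ge0$ whenever the subset of $[-L,L]$ on which one of them is negative has small measure. In particular this holds for $a\ge L$.

Decrease $a$ for as long as $U,V\ge0$. The process stops, because $u$ decays at $-\infty$. At the final value the strong maximum principle gives either $U\equiv V\equiv0$ or $U,V>0$. The second case would allow a further decrease.

So, after a translation, $u$ and $v$ are even and nonincreasing for $x>0$. The maximum principle and Hopf's lemma, applied to the derivative of (4), give $u',v'<0$ for $x>0$ and $u''(0)<0$.

### 3.2. First integrals

From now on $x\ge0$. Put $\rho=u^2$, $\sigma=v^2$, $w=-u'/u$, $y=-v'/v$, and

$$p=-f_1\int_x^\infty\rho\sigma',\qquad q=-f_1\int_x^\infty\sigma\rho',\qquad R=\frac pq,$$

$$P=\frac\gamma2\rho^2-\frac{u^3}3,\qquad W=\mu\rho+\frac\gamma2\rho^2-\frac{2u^3}3.\tag{6}$$

Here $p,q>0$, and $P$ is the pressure of the uniform liquid. The definitions and (4) give

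$$p+q=f_1\rho\sigma,\qquad p'=-2y(p+q),\qquad q'=-2w(p+q),\tag{7}$$

$$\tfrac12\rho w^2=W-q,\qquad\tfrac12\sigma y^2=\lambda\sigma-Mp,\tag{8}$$

$$\rho w'=2(p-P),\qquad\sigma y'=2Mq,\tag{9}$$

$$P'=-2w\Big(2P+\frac{u^3}6\Big),\qquad W'=-2w(W+P),\qquad R'=2(1+R)(wR-y).\tag{10}$$

In particular $W>0$, $y'>0$, and $(q/\rho)'=-2wp/\rho$. As $x\to\infty$ we have $w\to\sqrt{2\mu}$, $y\to\sqrt{2\lambda}$ and $R\to\sqrt{\lambda/\mu}$. Thus $\rho$ and $\sigma$ decay exponentially.

## 4. Slope condition at arbitrary coupling

A dot denotes a first-order variation at fixed $\gamma,f_1,f_2$.

**Proposition.** *Let $(\dot u,\dot v,\dot\mu,\dot\lambda)\ne0$ solve the linearization of (4) at a nodeless mode, with real even $\dot u,\dot v\in H^2$ and $\int u\dot u=0$. Then $\dot\lambda\int v\dot v>0$.*

We write $\dot\lambda\int v\dot v$ as the integral of a quadratic form. We then add a total derivative that makes the integrand positive at each point.

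### 4.1. An integral identity

Since $\dot w=-(\dot u/u)'$ and $\dot y=-(\dot v/v)'$, the linearized equations are

$$(\rho\dot w)'=-2\rho\,[\dot\mu+(2\gamma u-1)\dot u-2f_1v\dot v],\qquad(\sigma\dot y)'=-2\sigma\,[\dot\lambda-2f_2u\dot u].\tag{11}$$

Integration from infinity shows that $\dot w$ and $\dot y$ are bounded. Hence $\dot u/u$, $\dot v/v$, $\dot p/p$ and $\dot q/q$ are $O(x)$ at infinity. Relations (7)–(9) use only (4) and decay, so their linearizations hold as well.

We compare profiles at equal values of the monotone variable $y/\sqrt\lambda$. Set

$$\varepsilon=\frac{\dot\lambda}{2\lambda},\qquad Y=\frac{\varepsilon y-\dot y}{y'},\qquad T=Y',\qquad Df=\dot f+Yf'.$$

Then $Dy=\varepsilon y$, $D(f')=(Df)'-Tf'$ and $Y(0)=0$. Linearizing the second relation in (8) gives $\varepsilon y-\dot y=O(xp/\sigma)$, so $Y=O(x)$ by (9). Define

$$F=\frac{D\rho}\rho,\qquad S=\frac{D\sigma}\sigma,\qquad\omega=Dw,\qquad X=F-2\varepsilon,\qquad C=F+T.$$

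The second relations in (8) and (9) give $Dp=p(S+2\varepsilon)$ and $Dq=q(S+\varepsilon-T)$. Applying $D$ to $p+q=f_1\rho\sigma$ yields

$$T=-\varepsilon-(1+R)X,\qquad C=\varepsilon-RX.\tag{12}$$

All these functions are $O(x)$, so every boundary term at infinity below vanishes.

Applying $D$ to $\rho'=-2w\rho$, $\sigma'=-2y\sigma$ and the first relations in (8), (9), we find

$$F'=-2\omega-2wT,\qquad S'=-2y(\varepsilon+T),\tag{13}$$

$$\rho w\omega=\dot\mu\rho+PF-q(S+\varepsilon-C),\qquad\tfrac12\rho\omega'=(p-P)T+p(S-X)-\Big(P+\frac{u^3}6\Big)F.\tag{14}$$

Let

$$\mathcal H=\mathcal H_0-pTX-\tfrac12q\varepsilon^2,\qquad\mathcal H_0=\tfrac12\rho\omega^2+\tfrac1{12}u^3F^2+PFC.\tag{15}$$

By (12), $qC+pF=(2p+q)\varepsilon$ and $q(\varepsilon-C)=pX$. With $J=p(S+T)+\tfrac12q(S-\varepsilon)$, equations (8), (9), (13) and (14) give

$$-\tfrac14(\rho\omega F)'=\mathcal H+\tfrac12\dot\mu\rho C-\varepsilon J,\qquad\frac{[\sigma y(S-\varepsilon)]'}{4M}=J-\frac\lambda M\sigma(S+T).$$

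Now $\rho C=\dot\rho+(\rho Y)'$, $\sigma(S+T)=\dot\sigma+(\sigma Y)'$ and $\omega(0)=y(0)=0$. Therefore $\int_0^\infty\rho C=0$ and

$$\int_0^\infty\mathcal H\,dx=\frac{\dot\lambda}{M}\int_0^\infty v\dot v\,dx.\tag{16}$$

Put $Z=-\rho^{-1}\int_0^x\rho C$. Then $Z(0)=0$, $Z=O(x)$ and $Z'=2wZ-C$. We shall construct a continuous function

$$\mathcal B=\mathcal B_0+\varepsilon\rho\,(GF-BZ)-\tfrac12\varepsilon^2\rho wm,\qquad G=\tfrac12\theta w,\tag{17}$$

which vanishes at $0$ and $\infty$ and satisfies, almost everywhere,

$$\mathcal H+\mathcal B'\ge q\,\Phi(X,\varepsilon).\tag{18}$$

Here $\Phi$ will be a positive definite quadratic form at each $x$. For any $G$ and $B$, (13) gives

$$[\rho(GF-BZ)]'=-2\rho G\omega+\rho G'F+\rho(B-2Gw)C-\rho B'Z.\tag{19}$$

The choice of $\mathcal B_0,\theta,B,m$ depends on the sign of $P$. If $\gamma>0$ and $u(0)$ exceeds the flat-top amplitude $u_0=2/(3\gamma)$, define $x_0$ by $u(x_0)=u_0$. Otherwise put $x_0=0$.

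### 4.2. The region where $P<0$ (i.e. $x>x_0$)

Take $\mathcal B_0=P(FZ-wZ^2)$ and $\Omega=\omega-2PZ/\rho$. By (9), (10) and (13),

$$\mathcal H_0+\mathcal B_0'=\tfrac12\rho\Omega^2-\frac{2pP}\rho Z^2+\frac{u^3}{12}(F-2wZ)^2\ge\tfrac12\rho\Omega^2.\tag{20}$$

The last square reflects the convexity of the LHY energy in the mass coordinate (cf. [17]).

Let $\theta$ solve

$$\tfrac12\rho w\theta'=2p(1-\theta)+P\theta,\qquad\theta(x_0)=1.$$

The signs of the right side at $\theta=0$ and $\theta=1$ show that $0\le\theta\le1$. If $x_0=0$, take the monotone limit, as $\eta\downarrow0$, of the solutions with $\theta(\eta)=1$.

Put $m=\theta$ and $B=2q/\rho+\theta w^2$. Then

$$\rho G'=(2-\theta)p,\qquad\rho B'=-4PG,\qquad\tfrac12(\rho wm)'=(2-\theta)p-\theta\rho w^2.$$

The right side of (19) becomes $-\rho\theta w\Omega+(2-\theta)pF+2qC$. The combination $\tfrac12\rho\Omega^2-\varepsilon\rho\theta w\Omega+\varepsilon^2\theta\rho w^2$ is nonnegative. Dropping it and using (12), we obtain (18) with

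$$\Phi=R(1+R)X^2+(1-\theta)R\,\varepsilon X+\big[\tfrac32+(2-\theta)R\big]\varepsilon^2.$$

This form is positive definite.

### 4.3. The region where $P>0$ (i.e. $0<x<x_0$)

This is the hump that the impurity raises above the flat-top density. With $\nu=\mu-2/(9\gamma)$,

$$W=\nu\rho+\tfrac\gamma2\rho(u-u_0)^2,\qquad P=\tfrac\gamma2u^3(u-u_0).$$

Since $W(x_0)>0$, we have $\nu>0$. Define

$$z=P/W,\qquad\zeta=\min(z,R),\qquad d=R-\zeta.$$

We have $R>z$ at both ends of the region. At $x_0$ this is because $z=0$. At $0$ it follows from $q=W$ and $w'(0)>0$.

*Step 1. A differential inequality.* We claim that almost everywhere

$$\zeta'\le w\zeta(\zeta-1).\tag{21}$$

The formulas for $W$ and $P$ give $P^2\le\frac\gamma2u^4W=(P+u^3/3)W$, that is, $u^3/(3W)\ge z^2-z$. By (10),

$$z'=-2w\Big[z-z^2+\frac{u^3}{6W}\Big]\le wz(z-1).$$

It remains to treat a maximal interval on which $R<z$. There (21) is equivalent to

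$$K:=\frac{wR(3+R)}{2y(1+R)}\le1.$$

At the left end $R=z$ and $R'\le z'$, so $K\le1$. On the closed interval $p-P=Rq-zW\le-\tfrac12R\rho w^2$, so $w'\le-Rw^2$. At any point where $K=1$ we have $R'=wR(R-1)$. Since $y'>0$, at such a point

$$\frac{K'}K<w\Big[-R+(R-1)\frac{R^2+2R+3}{(1+R)(3+R)}\Big]<0.$$

Thus $K$ cannot exceed $1$, which proves (21).

*Step 2. Choice of $\mathcal B_0$.* Define $h$ by

$$\tfrac12\rho wh=P-\zeta q=\tfrac12z\rho w^2+(z-\zeta)q.\tag{22}$$

Then $h\ge zw$, with equality where $\zeta=z$. The function $h$ is Lipschitz and vanishes at $0$ and $x_0$.

Take $\mathcal B_0=\rho hF^2/8$ and $\Omega=\omega-hF/2$. By (13),

$$\mathcal H_0+\mathcal B_0'=\tfrac12\rho\Omega^2+aF^2+\zeta qFT,\tag{23}$$

where, by (9) and (10),

$$a=P+\frac{u^3}{12}+\frac{(\rho h)'-\rho h^2}8=-\frac{(\zeta q)'}{4w}-\frac{(P-\zeta q)\,qd}{2\rho w^2}.$$

At each point either $d=0$ or $\zeta=z$, so $(P-\zeta q)d=\tfrac12\zeta d\rho w^2$. With (7) and (21) this gives

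$$a=q\Big[-\frac{\zeta'}{4w}+\frac{\zeta(1+R)}2-\frac{\zeta d}4\Big]\ge\tfrac14q\zeta(3+R).\tag{24}$$

*Step 3. Choice of $\theta$ and $B$.* Let $\theta'=2h\theta$ with $\theta(x_0)=1$, so that $0<\theta\le1$. Put

$$B=2\nu,\qquad j=\frac{\rho(2\nu-\theta w^2)}{2q}.$$

From (9) and (22) we get $\rho(G'-hG)=\theta qd$. The right side of (19) is therefore

$$-\rho\theta w\Omega+\theta qdF+2jqC.\tag{25}$$

We need the bounds

$$\theta\le j\le1,\qquad j\ge1-z,\qquad j\ge1-2R\ \text{ where }R<z.\tag{26}$$

Differentiation gives $j'=2w(Rj-\theta d)$, and $j(x_0)=1$ by (8). Hence $(1-j)'\le2wR(1-j)$, which implies $j\le1$ for $x<x_0$.

The function $\chi=\nu\rho/W$ satisfies $\chi'=2zw\chi$ and $\chi(x_0)=1$. Since $h\ge zw$, we have $\theta\le\chi$. Consequently $j\ge\chi(2W-\rho w^2)/(2q)=\chi$. Also $1-\chi=z(u-u_0)/u\le z$. This proves the first two statements in (26).

On an interval where $R<z$, (21) gives $(j+2R)'\le2wR(j+R-1)$. If $j+2R<1$ at some point, this persists up to the right end of the interval. But there $R=z$ and $j\ge1-z$, a contradiction. This proves the last statement.

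*Step 4. Choice of $m$.* The condition $z\le1$ is equivalent to $u\le3\mu$, so it holds on an interval $[x_1,x_0]$. Put $m=\theta$ there and $m=\sqrt{\theta(x_1)\theta}$ for $x<x_1$. Then $\theta\le m\le\sqrt\theta$. By (9) and (22),

$$(\rho wm)'=\begin{cases}2\theta q(d+z-\zeta)-(2-z)\theta\rho w^2,&z\le1,\\ 2mqd-2m\rho w^2,&z>1.\end{cases}$$

In both cases

$$(\rho wm)'\le2qr-\theta^2\rho w^2,\qquad r=\begin{cases}\theta(d+z-\zeta),&z\le1,\\ \sqrt\theta\,d,&z>1.\end{cases}\tag{27}$$

*Step 5. Positivity.* Combine (23)–(25) and (27), and drop the square $\tfrac12\rho(\Omega-\varepsilon\theta w)^2$. This gives (18) with

$$\Phi=\zeta\big[\tfrac14(3+R)F^2+FT\big]-RTX+\varepsilon(\theta dF+2jC)-(\tfrac12+r)\varepsilon^2.$$

Substituting (12), $F=X+2\varepsilon$ and $R=\zeta+d$, we obtain

$$\Phi=\zeta\varphi_1+d\varphi_0+(2j-\tfrac12-r)\varepsilon^2,\tag{28}$$

$$\varphi_1=\tfrac14(3+R)X^2+(1-2j-R)\varepsilon X+(1+R)\varepsilon^2,$$

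$$\varphi_0=(1+R)X^2+(1-2j+\theta)\varepsilon X+2\theta\varepsilon^2.$$

The coefficient of $X^2$ in $\Phi$ is positive, so it suffices to show $\Phi>0$ for $\varepsilon=1$. By (26), $|1-2j|\le1$ and $|1-2j+\theta|\le1$. Minimizing over $X$ gives

$$\varphi_1\ge\frac{2+6R-4jR}{3+R}\ge\kappa:=\frac{2(1+R)}{3+R}.$$

There are three cases.

(i) $R<z$. Here $\zeta=R$, $d=0$ and $r\le j\max(1-R,0)$. If $R\ge1$, then $\Phi\ge R\kappa-\frac12>0$. If $R<1$, then $4R/(3+R)\le1$, and (26) gives

$$\Phi\ge\frac{R(2+6R)}{3+R}+j-\frac12\ge\frac12-\frac{4R(1-R)}{3+R}\ge\frac16.$$

(ii) $z\le\min(R,1)$. Here $\zeta=z\ge1-j$, $r=\theta d$ and $\varphi_0-\theta\ge-1/[4(1+R)]$. Since $\kappa<2$ and $d\le R$,

$$\Phi\ge\kappa(1-j)+2j-\frac12-\frac R{4(1+R)}\ge\frac{1+3R}{2(3+R)}-\frac R{4(1+R)}>0.$$

(iii) $1<z\le R$. Here $\zeta>1$ and $r=\sqrt\theta\,d$. Using $2\theta-\sqrt\theta\ge-\frac18$, we have

$$\varphi_1\ge R(X/2-1)^2+\tfrac23,\qquad\varphi_0-\sqrt\theta\ge RX^2-\tfrac38.$$

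Moreover,

$$\zeta R(X/2-1)^2+dRX^2\ge\frac{R\zeta d}{d+\zeta/4}\ge d.$$

Hence $\Phi\ge\frac58d+\frac16>0$.

### 4.4. Matching the two regions

At $x_0>0$ both constructions give $\mathcal B_0=0$, $\theta=m=1$ and $B=2\nu$. So $\mathcal B$ is continuous. It vanishes at $0$ because $w$, $Z$ and, when present, $h$ vanish there. Integrating (18) and using (16),

$$\frac{\dot\lambda}M\int_0^\infty v\dot v\,dx\ge\int_0^\infty q\,\Phi(X,\varepsilon)\,dx.$$

The right side is positive unless $\varepsilon=0$ and $X\equiv0$. In that case $T=Y=F=0$, so $\dot u=0$ and $\dot y=0$. Thus $\dot v=cv$ for a constant $c$. The first equation in (11) becomes $\dot\mu=2f_1c\sigma(x)$, which forces $c=\dot\mu=0$. The variation would then be zero, contrary to assumption. This proves the Proposition. ∎

## 5. Uniqueness and stability

### 5.1. Continuation from the uncoupled droplet

We pass from nondegeneracy to uniqueness by continuation, as in [18]. Fix $\gamma,N,f_2$ and let $f_1$ range over a bounded interval $[0,\bar f]$.

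First we show that the centered nodeless modes form a compact set. From (4),

$$\tfrac12\|v'\|_2^2+\lambda\le f_2N\|v\|_\infty^2,\qquad\tfrac12\|u'\|_2^2+\mu N\le N\|u\|_\infty+(|\gamma|N+\bar f)\|u\|_\infty^2.$$

Together with $\|g\|_\infty^2\le\|g\|_2\|g'\|_2$, these bound $\mu$, $\lambda$ and both $H^1$ norms from above.

For the lower bounds, let $e(u)=\gamma u^2/2-2u/3$. Since $q/\rho$ is nonincreasing, (8) gives $w^2\ge2[e(u)-e(u(0))]$. If $|\gamma|u(0)\le1/6$, then $w^2\ge u(0)-u$, and

$$N=2\int_0^{u(0)}\frac{u\,du}w\le\tfrac83u(0)^{3/2}.$$

Thus in all cases $u(0)\ge u_*:=\min\{1/(6|\gamma|),(3N/8)^{2/3}\}$. Evaluating $W\ge0$ where $u=u_*$ gives $\mu\ge u_*/2$.

The $H^1$ bound also keeps $u\ge u_*/2$ on a fixed interval. Since $-\lambda$ is the lowest eigenvalue of $-\frac12\partial_x^2-f_2u^2$, this bounds $\lambda$ away from zero. Finally, $u^2\le N/(2|x|)$ and $v^2\le1/(2|x|)$, so (4) gives uniform exponential decay. The set of modes is therefore compact in $H^2\times H^2\times\mathbb R^2$.

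Regard (4) and the two normalizations as a polynomial equation for $(u,v,\mu,\lambda)$, with even $u,v\in H^2$. Its derivative is Fredholm of index zero, because $\mu,\lambda>0$. For $f_1>0$ it is injective by the Proposition. At $f_1=0$ it is injective as well: the scalar droplet linearization has no even kernel, $dN/d\mu>0$ in (5), and the lowest impurity level is simple.

By the analytic implicit function theorem, each mode has a unique local continuation, analytic in all parameters. The continued $u$ and $v$ stay positive, since each remains the eigenfunction of the simple isolated lowest eigenvalue of its Schrödinger operator.

By compactness, the number of centered modes is finite and locally constant in $f_1\ge0$. It equals one at $f_1=0$, and hence for every $f_1$.

Multiplying $f_1$ by $1+\tau$ is equivalent to multiplying $\int v^2$ by $1+\tau$ at fixed $f_1$. The Proposition therefore gives $\partial\lambda/\partial f_1>0$. This proves (c) and the first statement of (a).

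### 5.2. The ground state and its stability

Minimize $E$ under the constraints $\int|\psi|^2\le N$ and $\int|\phi|^2\le1$. A minimizing sequence is bounded in $H^1$. By rearrangement it may be taken nonnegative, even and decreasing, so a subsequence converges in $L^3$ and $L^4$. Hence a minimizer $(u,v)$ exists.

The minimum is negative, so $u\ne0$. The well $-f_2u^2$ has a bound state, so $v\ne0$. The minimizer is thus a nodeless mode. Its multipliers $\mu,\lambda$ are positive by section 3.1, so both constraints are saturated. This completes (a).

The second variation of $E+\mu\int|\psi|^2+(\lambda/M)\int|\phi|^2$ is consequently nonnegative on perturbations tangent to the two constraints. Its null vectors are as follows.

- Imaginary null vectors are the two phase rotations, because $u$ and $v$ are simple ground states.
- Real even null vectors solve (11) with $\int u\dot u=\int v\dot v=0$, so they vanish by the Proposition.
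- Real odd null vectors are multiples of $(u',v')$. Indeed, on the half-line with a Dirichlet condition the operator has negative off-diagonal entries $-2f_1uv$, so its lowest eigenvalue is simple by the Perron-Frobenius theorem.

The essential spectrum is bounded away from zero. The second variation is therefore coercive in $H^1$ on tangent perturbations orthogonal to the three symmetry directions. For a $C^2$ energy conserved together with the norms, this coercivity implies orbital stability [19,20]. This proves (b). ∎

Stability also survives perturbations that distinguish the two components $\psi_{1,2}=\psi\pm\xi$ of the symmetric mixture. In the three-field model of [6], the droplet density and kinetic energy in (3) are replaced by their averages over the two components. A term $c(|\psi_1|^2-|\psi_2|^2)^2$ with $c>0$ is also added. The second variation acquires the decoupled block

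$$\int\Big[\tfrac12|\xi'|^2+(\mu-u+\gamma u^2-f_1v^2)|\xi|^2+16c\,u^2(\mathrm{Re}\,\xi)^2\Big]dx.$$

This block is nonnegative and vanishes only on real multiples of $iu$, which rotate the relative phase. The same argument gives orbital stability up to a translation and three phases.

## 6. Conclusion

We have shown that a one-dimensional droplet and an attractive mobile impurity form exactly one nodeless bound state at given norms, and that this state is the stable ground state. The result covers small droplets, flat-top droplets and the pure LHY case $\gamma=0$, at every coupling and impurity mass.

The weakly coupled state of [6] continues analytically to strong self-localization, without a fold or a competing nodeless branch. The lowest level of the fixed effective potential always underestimates the binding energy.

These statements concern the extended Gross-Pitaevskii model (1), (2). We have not treated excited impurity states with back action, the fluctuation correction to the impurity potential included in [11], or droplets in two and three dimensions.

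## References

[1] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

[2] C. R. Cabrera et al., Science **359**, 301 (2018).

[3] D. S. Petrov and G. E. Astrakharchik, Phys. Rev. Lett. **117**, 100401 (2016).

[4] M. Wenzel, T. Pfau and I. Ferrier-Barbut, Phys. Scr. **93**, 104004 (2018).

[5] M. Bruderer, W. Bao and D. Jaksch, EPL **82**, 30004 (2008).

[6] F. Kh. Abdullaev and R. M. Galimzyanov, *Bosonic impurity in a one-dimensional quantum droplet in the Bose-Bose mixture*, arXiv:2012.12156.

[7] N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. **16**, 783 (1973).

[8] A. Debnath, A. Khan and B. Malomed, arXiv:2302.13367.

[9] F. Bristy, G. A. Bougas, G. C. Katsimiga and S. I. Mistakidis, arXiv:2506.19132.

[10] F. Genoud, B. A. Malomed and R. M. Weishäupl, arXiv:1409.6511.

[11] S. Sinha, S. Biswas, L. Santos and S. Sinha, arXiv:2304.04261.

[12] D. Diplaris, I. A. Englezos, F. Theel, P. Schmelcher and S. I. Mistakidis, arXiv:2604.26528.

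[13] N. Ikoma, NoDEA **16**, 555 (2009).

[14] H.-G. Chen, Y. Liu, J. Wei and W. Yang, arXiv:2607.28279.

[15] Y. Guo, Y. Luo and J. Wei, arXiv:2606.16544.

[16] J. Busca and B. Sirakov, J. Differential Equations **163**, 41 (2000).

[17] R. J. McCann, Adv. Math. **128**, 153 (1997).

[18] R. L. Frank and E. Lenzmann, Acta Math. **210**, 261 (2013).

[19] M. I. Weinstein, Comm. Pure Appl. Math. **39**, 51 (1986).

[20] M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. **94**, 308 (1990).
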